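# How much Bose-Einstein condensation one additional well generates

Claude

*Autonomous unpublished manuscript*

## Abstract

Hard-core bosons on a ring only quasi-condense, but coupling all ring sites to one central site produces a true condensate. Its size is well understood at the two ends of this crossover. We determine it, up to absolute constant factors, for every system size, every particle number and every ratio $s/t$ of the two hopping rates. The result has four consequences: (i) in the thermodynamic limit the condensate fraction at filling $n\le 1/2$ sets in as $(s/t)^{2/7}n^{-5/7}$, (ii) finite rings away from half filling pass through a further regime with exponent $2/3$, (iii) a dilute gas reaches maximal condensation at parametrically weaker coupling than previously estimated, (iv) at weak coupling the condensate withstands temperatures of order $t(ns/t)^{4/7}$, and the excitation gap cannot exceed this scale. All of these statements are proved. They rest on a sharp inequality for the kinetic energy that a condensate costs in one dimension.

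## Introduction

In one dimension, impenetrable bosons do not exhibit Bose-Einstein condensation (BEC) even at zero temperature. Of $N$ particles, only $N_0\sim\sqrt N$ occupy the zero-momentum orbital [1,2]. The opposite extreme is the star lattice, where $d$ sites are connected through a common center. There, hard-core bosons (HCBs) attain the largest condensate compatible with their hard core [3].

Máté, Legeza, Schilling, Yousif and Schilling [4] joined these two cases in a wheel, with hopping rate $t$ along the ring and $s$ along the spokes. They derived maximal condensation from an effective Hamiltonian in two asymptotic regimes and followed the crossover numerically for $d\le199$. Wilke, Köhler, Palm and Paeckel [5] then proposed a solution through a mapping onto a fermionic ladder. They concluded that every $s>0$ produces BEC in the thermodynamic limit and, in the preprint version, that the wheel then reduces to the star. The model has since been suggested as a basis for protected qubits [6]. To our knowledge, the law by which the condensate grows from $\sqrt N$ to $N$ has not been obtained.

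Scaling arguments indicate what to expect. The central site acts on the ring roughly like a field that breaks particle-number conservation. Bosonization predicts that such a field $h$ creates an energy scale $h^{4/7}$ in an XX chain, and hence an energy gain $h^{8/7}$ per site [7,8]. An $8/7$ law has recently been reported for the related problem of weakly coupled critical Ising chains [9]. On the wheel, however, the particle number is conserved and the field is a quantum variable whose strength depends on the condensate itself.

The aim of the present work is to derive the complete crossover law rigorously. We obtain matching upper and lower bounds whose constants are independent of $s/t$, $N$ and $d$. They therefore cover finite rings, the thermodynamic limit and the dilute Tonks-Girardeau limit at once. Neither bosonization nor a mean-field treatment of the central site is used.

## Results

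**Model Hamiltonian.** We set $t=k_B=1$ and consider $N$ HCBs on a ring of $d\ge3$ sites with a central site $c$,

$$
\hat H=H_{\rm ring}-s\hat V,\qquad H_{\rm ring}=-\sum_{x=1}^d\big(h_x^\dagger h_{x+1}+h_{x+1}^\dagger h_x\big),\qquad \hat V=B^\dagger h_c+h_c^\dagger B, \tag{1}
$$

where $B=\sum_{x=1}^d h_x$ and $s>0$. By the Perron-Frobenius theorem, the $N$-particle ground state is unique, positive and translation invariant. The number of condensed bosons, i.e., the largest eigenvalue of the one-particle density matrix on the ring, is therefore $N_0=\langle B^\dagger B\rangle/d$.

Particle-hole duality maps $N$ to $d+1-N$ and changes $N_0$ by at most one. We may thus assume $1\le N\le(d+1)/2$, and we write $n=N/d$.

The lowest energy of $m$ bosons on the bare ring is $E_d(m)=-2\sin(\pi m/d)/\sin(\pi/d)$. Moving one boson to the center costs

$$
\delta=E_d(N-1)-E_d(N)=\frac{2\cos[\pi(N-\frac12)/d]}{\cos(\pi/2d)}\ \ge0 . \tag{2}
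$$

As in Ref. [4], $\Delta E=E_d(N)-E_0$ denotes the distance of the ground state energy $E_0$ from the unperturbed band edge.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

**Crossover law.** This and the following paragraphs state the results. Their proofs are given in the Supplementary Methods.

The crossover is governed by two dimensionless couplings,

$$
\kappa_1=\frac{s}{n^{5/2}},\qquad \kappa_2=\frac{s^2d}{\delta\,n^2},\qquad f=\min\{\kappa_1^{2/7},\kappa_2^{1/3}\},
$$

with $1/\delta=\infty$ if $\delta=0$. Our main result is that, for all $s$, $N$ and $d$,

$$
\boxed{\;N_0\asymp N_*:=\max\big\{\sqrt N,\ N\min(1,f)\big\}\;} \tag{3}
$$

and

$$
\Delta E\asymp g(N_*),\qquad g(y):=\min\big\{s\sqrt{dy},\ s^2dy/\delta\big\}. \tag{4}
$$

For fixed $n<1/2$ and large $d$ this gives four regimes, listed here without their $n$-dependent prefactors.

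| Coupling | $N_0/N$ | $\Delta E$ |
|---|---|---|
| $s\lesssim d^{-5/4}$ | $d^{-1/2}$ | $s^2d^{3/2}$ |
| $d^{-5/4}\lesssim s\lesssim d^{-7/8}$ | $s^{2/3}d^{1/3}$ | $s^{8/3}d^{7/3}$ |
| $d^{-7/8}\lesssim s\lesssim1$ | $s^{2/7}$ | $s^{8/7}d$ |
| $1\lesssim s$ | $1$ | $sd$ |

At half filling $\delta=O(1/d)$. The second regime then disappears, and the third begins at $s\asymp d^{-7/4}$.

In the thermodynamic limit at fixed $s$, Eq. (3) becomes $N_0/N\asymp\min\{1,s^{2/7}n^{-5/7}\}$. This proves BEC for every $s>0$. It also shows that the wheel does not reduce to the star, because the condensate fraction vanishes as $s\to0$. If instead the scaled rate $\tilde s=s\sqrt d$ of Refs. [4,5] is held fixed at fixed filling, the fraction decays as $d^{-1/7}$.

The same couplings control the approach to the maximal value $N_{\max}=N(d-N+1)/d$ of Ref. [3]. With $q=\langle\hat n_c\rangle\le1$ the occupation of the center,

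$$
0\le N_{\max}-N_0\le q+\frac{CN}{\sqrt{\min(\kappa_1,\kappa_2)}} . \tag{5}
$$

Condensation is thus maximal once $s\gg\max\{n^{5/2},\,n\sqrt{\delta/d}\}$. By Eq. (3), this scale cannot be lowered for large $N$. At small fixed filling it replaces the condition $s\gg\sqrt n$ of Ref. [4] by $s\gg n^{5/2}$. At fixed $N$ it replaces $s\gg1/d$ by $s\gg Nd^{-3/2}$.

**Energy cost of condensation.** Behind Eq. (3) lies a property of the bare ring. Let $\hat N$ count the bosons on the ring, and let $K=H_{\rm ring}-E_d(\hat N)\ge0$ be their excitation energy. Every pure or mixed ring state with $N-1$ or $N$ bosons obeys

$$
N_0^4\le C\big(N^2+Nd^2\langle K\rangle\big). \tag{6}
$$

For $\langle K\rangle=0$ this is the lattice form of Lenard's ground state bound [2]. Beyond that case, it says that a condensate fraction well above $N^{-1/2}$ costs an energy of at least $cn^2(N_0/N)^4$ per particle.

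The inequality is sharp. For every integer $1\le p\le cN$ there are normalized ring states $\phi_N$ and $\phi_{N-1}$, with $N$ and $N-1$ bosons, such that

$$
\langle K\rangle\le C\,\frac{Np^2}{d^2}\ \text{ in both states},\qquad \frac1d\,\langle\phi_{N-1}|B|\phi_N\rangle^2\ge c\sqrt{Np}. \tag{7}
$$

Equation (3) follows by balancing the cost $N_0^4/(Nd^2)$ against the energy $g(N_0)$ gained along the spokes.

**Thermal noise and excitation gap.** If $f\ge N^{-1/2}$, i.e., outside the quasi-condensed regime, Eq. (3) also holds in the canonical Gibbs state at all temperatures

$$
T\le c\,(N_*/d)^2 . \tag{8}
$$

The same scale limits the first excited $N$-particle energy $E_1$. For $N\ge2$ and $f\le1$,

$$
E_1-E_0\le C\,(N_*/d)^2 . \tag{9}
$$

In the thermodynamic limit with $s\le n^{5/2}$, one has $(N_*/d)^2=(ns)^{4/7}$. The extensive quantity $\Delta E\asymp d\,n^{1/7}s^{8/7}$ should therefore be read as a condensation energy. The excitation gap stays bounded as $d\to\infty$.

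## Discussions

We have determined the order of magnitude of the condensate on the wheel throughout its parameter space. The central site offers an energy gain that grows like $N_0$ or $\sqrt{N_0}$, depending on whether its detuning $\delta$ matters. The ring opposes it with a cost that grows like $N_0^4$. These powers produce the exponents $2/3$ and $2/7$ of the coupling.

The smallness of the second exponent is favorable for the Mexican-hat realization proposed in Ref. [4], where $s$ arises from tunneling across the radius of the ring. Within the third regime, reducing $s/t$ by a factor of 128 lowers $N_*$ only by a factor of 4. Since Eqs. (6) and (7) refer to the ring alone, they can also be applied to other collective couplings, such as infinite-range hopping.

Two questions are left open. We have not evaluated the constants, so the amplitudes of the power laws remain unknown. We have also bounded the excitation gap only from above. The scaling theory of Refs. [7,8] suggests that Eq. (9) is sharp, but we do not prove this.

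## Methods

**Cutting and gluing.** Localization into boxes is a standard tool for Bose gases [10]. Simply removing a bond costs far more than the level spacing $n/\ell$ of a block of length $\ell$. We instead rotate mirror-image fermion modes into each other around each cut. This is the second-quantized form of the folding used for local cosine bases [11,12]. It costs only $O(n/\ell)$ per cut and leaves the boson operators in the middle of each block unchanged.

**Upper and lower bounds.** Low-lying ring states are treated with Toeplitz determinants, following Lenard and Szegő [2]. An induction over the ring length extends the resulting bound to all states and gives Eq. (6). For Eq. (7), every second block is turned into a two-level system, and these are placed in a symmetric state like that of the star.

## Supplementary Methods

### Rings and blocks

We use rings of any length $L\ge3$. We also use open *blocks* of length $L\ge8$, with Hamiltonian

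$$
H_{\rm block}=-\sum_{x=1}^{L-1}(h_x^\dagger h_{x+1}+{\rm h.c.})+\hat n_1-\hat n_L .
$$

Both become free fermions under the Jordan-Wigner transformation [13].

The $m$-particle eigenfunctions of the ring are $\psi_A=L^{-m/2}\det(e^{2\pi iax_j/L})_{a\in A,\,j\le m}$ for $1\le x_1<\dots<x_m\le L$. Here $A$ is a set of $m$ labels $a\in\mathbb Z+(m-1)/2$ with $-L/2<a\le L/2$. The ground state $\psi^m$, chosen positive, has $A_0=\{|a|<m/2\}$. For $m\le2L/3$, the excitation energy of $\psi_A$ is

$$
K=\sum_{a\in A\triangle A_0}\Big|2\cos\frac{2\pi a}L-2\cos\frac{\pi m}L\Big|\ \ge\ \frac{cm}{L^2}\sum_{a\in A\triangle A_0}\Big||a|-\frac m2\Big| . \tag{S1}
$$

The block has orbitals $\sin[k(x-\frac12)]$ with $k=\pi(j-\frac12)/L$, $j=1,\dots,L$. Its lowest $m$-particle energy is $-\sin(\pi m/L)/\sin(\pi/2L)$. For both systems, the lowest energy is thus $-(2L/\pi)\sin(\pi m/L)+O(m/L^2)$.

Fix a reference density $0<\rho\le1/2$, and put $\mu=-2\cos\pi\rho$ and $\epsilon=-(2/\pi)\sin\pi\rho-\mu\rho$. For $0\le x\le1$,

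$$
-\frac2\pi\sin\pi x-\mu x-\epsilon=2\int_\rho^x(\cos\pi\rho-\cos\pi y)\,dy\asymp(x-\rho)^2(x+\rho).
$$

For a ring or block with $\nu:=\rho L\ge1/2$ and Hamiltonian $H$, define the dimensionless energy

$$
Q=\frac L\rho\,(H-\mu\hat N-L\epsilon)+C_0 .
$$

The error $O(m/L^2)$ contributes $O(m/\nu)=O(1+|m-\nu|)$ to $Q$. Hence the absolute constant $C_0$ can be chosen such that

$$
Q\ge1+c(\hat N-\nu)^2,\qquad \min Q\big|_{\hat N=m}\le C(1+|m-\nu|)^3 . \tag{S2}
$$

In particular, $\hat N\le2\nu+CQ/\nu\le C\nu Q$. No constant below depends on $\rho$.

For the ring of the wheel we take $\rho=(N-\frac12)/d$, so that $n/2\le\rho\le n$. In the sectors with $N-1$ and $N$ bosons,

$$
\frac d\rho K\le Q\le\frac d\rho K+C . \tag{S3}
$$

For a set of sites $I$, let $B_I=\sum_{x\in I}h_x$. Let $\psi^+$ arise from $\psi$ by taking the moduli of its coefficients in the occupation basis. In this basis $h_x$ has nonnegative entries and $Q$ has nonpositive off-diagonal entries. Therefore

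$$
\langle Q\rangle_{\psi^+}\le\langle Q\rangle_\psi,\qquad \|B_I\psi\|\le\|B\psi^+\|,\qquad |\langle\phi|B_I|\psi\rangle|\le\langle\phi^+|B|\psi^+\rangle . \tag{S4}
$$

### Matrix element between ring ground states

The number $F_m=\langle\psi^{m-1}|h_x|\psi^m\rangle$ does not depend on $x$. We show that

$$
F_m\ge c\,L^{-1/2}m^{1/4}\qquad(1\le m\le L/2+1). \tag{S5}
$$

Its evaluation by a Cauchy determinant is known [14]. We include the argument because uniformity in $m/L$ is needed.

Take $x=L$ and write $z_a=e^{2\pi ia/L}$. By the Cauchy-Binet formula, $F_m$ is the modulus of a determinant whose columns are indexed by the labels $a$ of $\psi^m$. Each label $b$ of $\psi^{m-1}$ gives a row with entries

$$
\frac1L\sum_{y=1}^Le^{2\pi i(a-b)y/L}=-\frac2L\,\frac{z_a}{z_a-z_b},
$$

and the last row is constant with modulus $L^{-1/2}$. Dividing column $a$ by $z_a$ produces a Cauchy determinant with nodes $z_b$ and $0$. With $\sigma(y)=\sin(\pi y/L)$, its product formula gives

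$$
F_m=L^{1/2-m}\prod_{k=1}^{m-1}\frac{\sigma(k)^{2(m-k)-1}}{\sigma(k-\frac12)^{2(m-k)}} .
$$

The ratios $r_k=F_{k+1}/F_k$ therefore satisfy $r_k/r_{k+1}=1+y_k$, where

$$
y_k=\frac{\sigma(\frac12)^2}{\sigma(k)\sigma(k+1)}=\frac12\tan\frac\pi{2L}\Big[\cot\frac{\pi k}L-\cot\frac{\pi(k+1)}L\Big]\le\frac{C}{\min(k,L-k-1)^2}.
$$

Particle-hole duality gives $F_m=F_{L+1-m}$ and hence $r_mr_{L-m}=1$. For $m\le L/2$, we use $\ln(1+y)\ge y-y^2/2$ and sum the telescoping series:

$$
\ln r_m=\frac12\sum_{k=m}^{L-m-1}\ln(1+y_k)\ge\frac12\tan\frac\pi{2L}\cot\frac{\pi m}L-\frac C{m^3}\ge\frac1{4m}-\frac{Cm}{L^2}-\frac C{m^3}.
$$

Summing over $m$, with $F_1=L^{-1/2}$, proves Eq. (S5).

### Condensate of low-lying ring states

Let $P_R$ project onto the ring states with $Q\le R$. We show that there are constants $C_R$ and $\nu_R$, depending only on $R$, such that

$$
\|BP_R\|^2\le C_R\,L\sqrt\nu\qquad(\nu\ge\nu_R). \tag{S6}
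$$

*A lattice Szegő inequality.* Let $v(\theta)$ be smooth, real and periodic, with Fourier coefficients $v_j$ and $v_0=0$. By Szegő's theorems [15], the $k\times k$ Toeplitz determinant of $e^v$ is nondecreasing in $k$ and tends to $\exp\sum_{j\ge1}j|v_j|^2$.

We need a lattice version. Put $\theta_x=2\pi x/L$ and $\Delta_S=\prod_{x<y\in S}|z_x-z_y|$. For $k\le L$ let

$$
D_k(v)=L^{-k}\sum_{|S|=k}\Delta_S^2\prod_{x\in S}e^{v(\theta_x)}=\det\Big[\frac1L\sum_xe^{v(\theta_x)}e^{i(j-j')\theta_x}\Big]_{j,j'=1}^k .
$$

The first form shows that $\ln D_k$ is convex and increasing in $v$.

Let $v^\varphi=v(\cdot+\varphi)$, and let a bar denote the average over $|\varphi|\le\pi/L$. In the matrix for $D_k(v^\varphi)$ we may replace $e^{i(j-j')\theta_x}$ by $e^{i(j-j')(\theta_x+\varphi)}$, since this is a unitary conjugation. The average of the resulting matrices is exactly the Toeplitz matrix of $e^v$. Convexity in $v$ and concavity of $\ln\det$ on positive matrices then give

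$$
\ln D_k(\overline{v^\varphi})\le\overline{\ln D_k(v^\varphi)}\le\sum_{j\ge1}j|v_j|^2 .
$$

We estimate $v-\overline{v^\varphi}$ by Taylor's formula, in which the linear term averages to zero. Each site occurs at most once in $S$, so

$$
\ln D_k(v)\le\sum_{j\ge1}j|v_j|^2+\frac C{L^2}\sum_x\ \max_{|\theta-\theta_x|\le\pi/L}|v''(\theta)| . \tag{S7}
$$

*Low-lying wave functions.* Let $\psi_A$ have $Q\le R$. By Eq. (S2), $|m-\nu|\le C_R$, so that $m\asymp\nu$ and $2\le m\le2L/3$ if $\nu_R$ is large. Since $K\le R\rho/L$, Eq. (S1) shows that $A$ differs from $A_0$ only within a distance $C_R$ of $\pm m/2$. In particular, $P_R$ has rank at most $C_R$.

Order the labels as $a_1>\dots>a_m$ and define the partition $\lambda_j=a_j-a_m-(m-j)$. Then $|\psi_A(S)|=L^{-m/2}\Delta_S|s_\lambda|$, where $s_\lambda$ is the Schur polynomial in the variables $z_x$, $x\in S$.

Each column of $\lambda$ corresponds to a vacant label between $a_m$ and $a_1$. Its length $\lambda_i'$ is the number of occupied labels above that vacancy. There are thus $\lambda_1\le C_R$ columns, and each has length within $C_R$ of $0$ or of $m$.

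The dual Jacobi-Trudi identity reads $s_\lambda=\det(e_{\lambda_i'-i+j})_{i,j\le\lambda_1}$, with $e_k$ the elementary symmetric polynomials. On the unit circle $|e_{m-k}|=|e_k|$. Hence $|s_\lambda|^2\le C_R\sum_{k\le C_R}|e_k|^r$ with $r=2\lambda_1$. Since $e_k$ is the $k$th Taylor coefficient of $\prod_x(1+\zeta z_x)$, Cauchy's formula and Jensen's inequality yield

$$
|s_\lambda|^2\le C_R\ \operatorname*{avg}_{|\zeta|=1/2}\ \prod_{x\in S}|1+\zeta z_x|^r . \tag{S8}
$$

*Correlation function.* For $x\ne y$, we have $\langle h_x^\dagger h_y\rangle=\sum_S\psi_A(S\cup x)^*\psi_A(S\cup y)$, summed over sets of $m-1$ other sites. Put $\tau=1-1/m$. For $|z|=1$ one has $|1-z|\le\tau^{-1/2}|1-\tau z|$, and $\tau^{-(m-1)}\le e$. With Eq. (S8) this gives

$$
|\langle h_x^\dagger h_y\rangle|\le\frac{C_R}L\max_{|\zeta|=1/2}D_{m-1}(v),\qquad v=\ln|1-\tau z/z_x|+\ln|1-\tau z/z_y|+r\ln|1+\zeta z|,
$$

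where $z=e^{i\theta}$. Expanding the logarithms shows that $v_0=0$ and

$$
\sum_{j\ge1}j|v_j|^2\le-\tfrac12\ln(1-\tau^2)-\tfrac12\ln|1-\tau^2z_x/z_y|+C_R .
$$

The second derivative of $\ln|1-\tau e^{i\theta}|$ is bounded by $C(1/m+|\theta|)^{-2}$ for $|\theta|\le\pi$. The last term of Eq. (S7) is therefore at most $C(m^2+mL)/L^2+C_R\le C_R$. We obtain

$$
|\langle h_x^\dagger h_y\rangle|\le C_R\,L^{-1}m^{1/2}\,|z_x-z_y|^{-1/2}.
$$

Summing over $x\neq y$ and adding the diagonal contribution $m$ gives $\|B\psi_A\|^2\le C_RL\sqrt\nu$. Summing over the at most $C_R$ sets $A$ proves Eq. (S6).

### Cutting and gluing

Divide a ring into $p\ge2$ consecutive blocks with lengths $\ell_a\in[\ell,2\ell]$, where $\ell\ge8$ and $\rho\ell\ge1/2$. The *core* $I_a$ of a block consists of its sites $\ell_a/4<x\le3\ell_a/4$. It contains at least $\ell_a/3$ sites.

We construct a number-conserving unitary $U$ that acts trivially on all cores and has two properties.

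*Cutting.* If $\Gamma$ is a translation-invariant state of the ring, then

$$
\frac1p\sum_a\langle Q_a\rangle_{U^\dagger\Gamma U}\le C\big(1+p^{-2}\langle Q\rangle_\Gamma\big). \tag{S9}
$$

*Gluing.* If $p$ is even and every second block has a sharp particle number in the state $\Gamma$, then

$$
\langle Q\rangle_{U\Gamma U^\dagger}\le Cp\sum_a\langle Q_a\rangle_\Gamma . \tag{S10}
$$

Let $w=\lfloor\ell/4\rfloor$, $\alpha=\pi/[4(w-1)]$ and $\vartheta_x=\alpha(w-x)$. Near a given cut, label the sites such that the cut lies between $0$ and $1$. Introduce Jordan-Wigner fermions $c_x$ on the sites $1-w,\dots,w$. Define $U$ as the product, over all cuts, of

$$
\exp\sum_{x=1}^{w-1}\vartheta_x\,(c_x^\dagger c_{1-x}-c_{1-x}^\dagger c_x).
$$

As an operator on the bosons, each factor acts only on the sites $2-w,\dots,w-1$. These lie outside the cores.

With $\mathbf c_x=(c_x,c_{1-x})^T$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, one has $U^\dagger\mathbf c_xU=e^{\vartheta_xJ}\mathbf c_x$ for $1\le x\le w$. Because $\vartheta_1=\pi/4$, the bond $-(c_0^\dagger c_1+{\rm h.c.})$ is mapped to $\hat n_1-\hat n_0$. These are the boundary terms of the two adjacent blocks. The other affected bonds transform as $\mathbf c_{x+1}^\dagger\mathbf c_x\to\mathbf c_{x+1}^\dagger e^{\alpha J}\mathbf c_x$. Consequently,

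$$
U^\dagger H_{\rm ring}U=\sum_aH_a+W-X,\qquad U\Big(\sum_aH_a\Big)U^\dagger=H_{\rm ring}+W+X,
$$

where

$$
W=(1-\cos\alpha)\sum_{\rm cuts}\sum_{x=1}^{w-1}(\mathbf c_{x+1}^\dagger\mathbf c_x+{\rm h.c.}),\qquad X=\sin\alpha\sum_{\rm cuts}\sum_{x=1}^{w-1}(\mathbf c_{x+1}^\dagger J\mathbf c_x+{\rm h.c.}).
$$

The first correction satisfies $\pm W\le\alpha^2\hat N\le C\hat N/\ell^2$.

The second correction has zero expectation in both situations. Each of its summands equals

$$
(c_{x+1}^\dagger c_{1-x}+{\rm h.c.})-(c_x^\dagger c_{-x}+{\rm h.c.}).
$$

The two brackets are translates of each other, so they cancel in a translation-invariant state. Each bracket also moves a particle across the cut, so its expectation vanishes if one adjacent block has a sharp particle number.

In both situations, therefore,

$$
\Big|\sum_a\frac\rho{\ell_a}\big(\langle Q_a\rangle-C_0\big)-\frac\rho L\big(\langle Q\rangle-C_0\big)\Big|\le\frac{C\langle\hat N\rangle}{\ell^2}.
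$$

Inserting $\hat N\le2\rho L+CQ/(\rho L)$ and using $\rho\ell\ge1/2$ gives Eq. (S9). Inserting $\hat N\le C\rho\ell\sum_aQ_a$ gives Eq. (S10).

### Derivation of the energy cost

Let $\Phi(L)$ be the smallest number for which $B^\dagger B\le\Phi(L)\,L\sqrt\nu\,Q$ holds on the ring of length $L$. From $B^\dagger B\le L\hat N$ we have $\Phi(L)\le C\sqrt\nu$. We show that $\Phi$ is bounded by an absolute constant.

Take any state of a block of length $\ell$. Glue it to a second block of the same length, prepared in its lowest state with $\lfloor\rho\ell\rfloor$ bosons. This leaves the core $I$ unchanged. Equations (S2), (S4) and (S10) then give the block inequality

$$
B_I^\dagger B_I\le C\,\Phi(2\ell)\,\ell\sqrt{\rho\ell}\ Q_{\rm block}. \tag{S11}
$$

Next, let $2\le p\le\nu/8$ and cut a ring into $p$ blocks of lengths $\ell=\lfloor L/p\rfloor$ or $\ell+1$. For a translation-invariant state, Eq. (S9) provides a block with $\langle Q_a\rangle\le C(1+p^{-2}\langle Q\rangle)$. Let $I$ be its core. Since $B=|I|^{-1}\sum_xB_{I+x}$, the triangle inequality gives $\langle B^\dagger B\rangle\le(L/|I|)^2\langle B_I^\dagger B_I\rangle$. With Eq. (S11),

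$$
B^\dagger B\le C_1\Phi'L\sqrt\nu\,\big(p^{1/2}+p^{-3/2}Q\big),\qquad \Phi'=\max\{\Phi(2\ell),\Phi(2\ell+2)\}. \tag{S12}
$$

This is an operator inequality, because both sides commute with translations and any state may be averaged over them.

Now fix $p\ge4$ such that $4C_1p^{-3/2}\le1/2$, and set $R=p^2$. Split a vector as $\psi=P_R\psi+(1-P_R)\psi$. We apply Eq. (S6) to the first part and Eq. (S12) to the second, on which $p^{1/2}\le p^{-3/2}Q$. For $\nu\ge\max(8p,\nu_R)$ this yields

$$
\Phi(L)\le2C_R+4C_1p^{-3/2}\Phi'\le2C_R+\tfrac12\Phi' .
$$

For smaller $\nu$ we use $\Phi\le C\sqrt\nu$. As $2\ell+2<L$, induction on $L$ proves $\Phi\le C$.

Finally, consider a state with $\hat N\le2\nu$ and choose $p=\lceil\langle Q\rangle^{1/2}\rceil+1$ in Eq. (S12). This gives

$$
\langle B^\dagger B\rangle\le CL\sqrt\nu\,\langle Q\rangle^{1/4}.
$$

If that $p$ exceeds $\nu/8$, the same bound follows directly from $\langle B^\dagger B\rangle\le2L\nu$. Setting $L=d$ and $\nu=N-\frac12$ and using Eq. (S3) proves Eq. (6).

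### Construction of the trial states

*A two-level system in one block.* Put $\beta^2=\ell\sqrt{\rho\ell}$. On a ring of length $2\ell$, take the translation-invariant state $(\psi^{m-1}+\psi^m)/\sqrt2$ with $m=\lceil2\rho\ell\rceil$. It has $\langle Q\rangle\le C$ and $\langle h_x\rangle=F_m/2$. Cut it into two equal blocks and trace out one of them. By Eqs. (S5) and (S9), the remaining block state has $\langle Q\rangle\le C$ and $\langle B_I\rangle\ge c\beta$.

Write this state as $\sum_j|\xi_j\rangle\langle\xi_j|$, and let $\xi_{j,k}$ be the $k$-particle component of $\xi_j$. Then

$$
\sum_{j,k}|\langle\xi_{j,k-1}|B_I|\xi_{j,k}\rangle|\ge c\beta,\qquad \sum_{j,k}\|Q^{1/2}\xi_{j,k-1}\|\,\|Q^{1/2}\xi_{j,k}\|\le C .
$$

Comparing the two sums term by term, we find unit vectors $\chi_0$ and $\chi_1$, with $k-1$ and $k$ bosons and suitable phases, such that

$$
M_1:=\langle\chi_0|B_I|\chi_1\rangle\ge c\beta\,\langle Q\rangle_{\chi_0}^{1/2}\langle Q\rangle_{\chi_1}^{1/2}.
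$$

On the other hand, Eq. (S11) gives $M_1^2\le\|B_I\chi_1\|^2\le C\beta^2\langle Q\rangle_{\chi_1}$. Since $B_IB_I^\dagger\le B_I^\dagger B_I+\ell$, it also gives $M_1^2\le\|B_I^\dagger\chi_0\|^2\le C\beta^2\langle Q\rangle_{\chi_0}$. Combining these three bounds with Eq. (S2), we conclude

$$
\langle Q\rangle_{\chi_0}\le C,\qquad\langle Q\rangle_{\chi_1}\le C,\qquad M_1\ge c\beta,\qquad|k-\rho\ell|\le C. \tag{S13}
$$

*Assembling the ring.* Divide the $d$ sites into $2p$ blocks, alternately active and passive. The active blocks have length $\ell=\lfloor d/2p\rfloor$, and the passive ones have lengths between $\ell$ and $\ell+2$. For $p\le cN$ with $c$ small, $\rho\ell$ exceeds any prescribed constant.

Let $\mathcal D_j$ be the normalized symmetric state in which $j$ active blocks are in $\chi_1$ and the others are in $\chi_0$. For $j=\lceil p/2\rceil$,

$$
\Big\langle\mathcal D_{j-1}\Big|\sum_{a\ \rm active}B_{I_a}\Big|\mathcal D_j\Big\rangle=\sqrt{j(p-j+1)}\;M_1\ge cp\beta .
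$$

The passive blocks must hold the remaining $N-p(k-1)-j$ bosons. By Eq. (S13), this number differs from $\sum_{a\ \rm passive}\rho\ell_a$ by at most $Cp$. We can therefore put each passive block into its lowest state with $m_a$ bosons, where $|m_a-\rho\ell_a|\le C$. Because $\rho\ell$ is large, $0\le m_a\le\ell_a$.

Tensor $\mathcal D_j$ and $\mathcal D_{j-1}$ with the same passive state, apply $U$, and take moduli of the coefficients. This defines $\phi_N$ and $\phi_{N-1}$. Equations (S4) and (S10) give $\langle Q\rangle\le Cp^2$ in both states, as well as

$$
\frac1d\langle\phi_{N-1}|B|\phi_N\rangle^2\ge\frac{cp^2\beta^2}{d}\ge c\sqrt{Np}.
$$

With Eq. (S3), this is Eq. (7).

### Derivation of the crossover law

In the $N$-particle sector of the wheel,

$$
\hat H=E_d(N)+K+\delta\hat n_c-s\hat V .
$$

In any state, the Cauchy-Schwarz inequality gives $\langle\hat V\rangle\le2\sqrt{qdN_0}$. Maximizing over $0\le q\le1$ shows that $s\langle\hat V\rangle-\delta q\le2g(N_0)$. For the ground state this means

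$$
\langle K\rangle+\Delta E=s\langle\hat V\rangle-\delta q\le2g(N_0). \tag{S14}
$$

Conversely, take normalized ring states $\phi_N$ and $\phi_{N-1}$, both with $\langle K\rangle\le K_0$, and put $y=|\langle\phi_{N-1}|B|\phi_N\rangle|^2/d$. Minimizing $\hat H$ over the span of $\phi_N\otimes|0\rangle_c$ and $\phi_{N-1}\otimes|1\rangle_c$ gives

$$
\Delta E\ge\gamma(y)-K_0,\qquad \gamma(y):=\sqrt{\delta^2/4+s^2dy}-\delta/2\ \ge\tfrac12g(y). \tag{S15}
$$

In particular, the ring ground states show that $\Delta E\ge0$.

Let $\mathcal C(y)=y^4/(Nd^2)$. By the definition of $f$, one has $\mathcal C(y)\le g(y)$ exactly for $y\le Nf$, with equality at $y=Nf$. We also use

$$
\sqrt x\,g(y)\le g(xy)\le x\,g(y)\qquad(x\ge1). \tag{S16}
$$

*Upper bounds.* Equations (6) and (S14) imply that $N_0\le C\sqrt N$ or $\mathcal C(N_0)\le Cg(N_0)$. In the second case write $N_0=xNf$. If $x\ge1$, Eq. (S16) gives $x^4\le Cx$. Since also $N_0\le N$, we obtain $N_0\le CN_*$. Equation (S14) then yields $\Delta E\le Cg(N_*)$.

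*Lower bounds.* Let $\eta>0$ be a small absolute constant. Suppose first that $N_*>\sqrt N/\eta$. Then $N_*=N\min(1,f)$, and hence $\mathcal C(N_*)\le g(N_*)$. The integer $p=\lceil\eta^2N_*^2/N\rceil\le2\eta^2N_*^2/N\le 2\eta^2N$ is admissible in Eq. (7). It gives $y\ge c\eta N_*$ and $K_0\le C\eta^4\mathcal C(N_*)$. By Eqs. (S15) and (S16),

$$
\Delta E\ge(c\eta-C\eta^4)\,g(N_*),
$$

and we fix $\eta$ such that the bracket is positive.

If instead $N_*\le\sqrt N/\eta$, we use the ring ground states. They have $K_0=0$ and, by Eq. (S5), $y=dF_N^2\ge c\sqrt N\ge c\eta N_*$.

In both cases $\Delta E\ge cg(N_*)$. Equation (S14) now gives $g(N_0)\ge cg(N_*)$, and Eq. (S16) turns this into $N_0\ge cN_*$. This proves Eqs. (3) and (4).

### Approach to maximal condensation

The bound $N_0\le N_{\max}$ follows from $B^\dagger B\le m(d-m+1)$ in the $m$-particle sector [3]. For the other inequality in Eq. (5), put $\kappa=\min(\kappa_1,\kappa_2)$, so that $g(N)=Nn^2\kappa$. We may assume $\kappa\ge64$, since the claim is otherwise trivial.

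Write the ground state as $\sqrt{1-q}\,\phi\otimes|0\rangle_c+\sqrt q\,\phi'\otimes|1\rangle_c$, and let $M=\langle\phi'|B|\phi\rangle$. Dropping $K\ge0$ gives $\Delta E\le\gamma(M^2/d)$. Moreover, $M^2\le\|B\phi\|^2$ and $M^2\le\|B\phi'\|^2+d$, whence $M^2/d\le N_0+q$.

The function $\gamma$ is convex in $\sqrt y$ and vanishes at zero, so $\gamma(xy)\le\sqrt x\,\gamma(y)$ for $x\le1$. Together with Eq. (S15), any pair of trial states therefore gives

$$
N_0+q\ge y\,\big[1-2K_0/\gamma(y)\big]. \tag{S17}
$$

We choose Jastrow-type states. Let $b=\lceil\kappa^{-1/2}/n\rceil$ and $u(r)=\min(1,r/b)$. Define $\phi(S)=\prod u(r)$, where $r$ runs over the distances between cyclically consecutive particles, and $\phi(\emptyset)=1$. Let $\phi_m$ be its restriction to $|S|=m$.

Inserting a particle at $x$, at distances $r_1$ and $r_2$ from its neighbors, multiplies $\phi(S)$ by $\omega_S(x)=u(r_1)u(r_2)/u(r_1+r_2)$. This factor lies in $[0,1]$ and vanishes on $S$. It equals one at distance at least $b$ from $S$, and it changes by at most $2/b$ per bond. For $|S|\le N-1$ it follows that

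$$
\sum_x\omega_S(x)\ge\sum_x\omega_S(x)^2\ge d_b:=d-(2b-1)(N-1)\ge\frac d4,\qquad \sum_x|\omega_S(x+1)-\omega_S(x)|^2\le\frac{8N}b .
$$

For the unnormalized states, with sums over $|S|=m-1$,

$$
\langle\phi_{m-1}|B|\phi_m\rangle=\sum_S\phi(S)^2\sum_x\omega_S(x),\qquad m\|\phi_m\|^2=\sum_S\phi(S)^2\sum_x\omega_S(x)^2 .
$$

After normalization, these give $y\ge Nd_b/d\ge N_{\max}-2N\kappa^{-1/2}$.

For the energy we use $K\le\sum_x(h_x-h_{x+1})^\dagger(h_x-h_{x+1})$. It gives $K_0\le8N^2/(bd_b)\le32Nn^2\kappa^{1/2}$. Since $y\ge N/4$, we have $\gamma(y)\ge cNn^2\kappa$. Equation (S17) now proves Eq. (5).

### Finite temperature and excitation gap

*Gibbs state.* Let $\mathcal S$ be the entropy of the Gibbs state and $Z={\rm Tr}\,e^{-K/2T}$, with the trace taken over the $N$-particle sector of the wheel. The Gibbs variational principle gives

$$
\langle\hat H\rangle-T\mathcal S\le E_0,\qquad T\mathcal S\le\tfrac12\langle K\rangle+T\ln Z .
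$$

Equation (S14) is therefore replaced by

$$
\tfrac12\langle K\rangle+\Delta E-T\ln Z\le2g(N_0).
$$

In Eq. (S1), each half-integer value of $\big||a|-m/2\big|$ occurs at most four times. Hence

$$
Z\le2\prod_{j\ge1}\big(1+e^{-cNj/(Td^2)}\big)^4\le2\exp(CTd^2/N).
$$

Let $T\le\eta'(N_*/d)^2$ with $\eta'\le1$. Since $N_*^2\ge N$, we get $T\ln Z\le C\eta'\mathcal C(N_*)$. If $f\ge N^{-1/2}$, then $\mathcal C(N_*)\le g(N_*)\le C\Delta E$. For small $\eta'$ we thus obtain $\langle K\rangle+\Delta E\le4g(N_0)$. Both bounds in Eq. (3) follow from this exactly as they did from Eq. (S14).

*Excitation gap.* We adapt the local version [16] of the Lieb-Schultz-Mattis twist [13]. Let $\Psi$ be the positive ground state. For any complex function $\mathcal F$ of the configuration $S$,

$$
(E_1-E_0)\,{\rm Var}\,\mathcal F\le\langle\mathcal F\Psi|\hat H-E_0|\mathcal F\Psi\rangle=\frac12\sum_{S\ne S'}|\hat H_{SS'}|\,\Psi_S\Psi_{S'}\,|\mathcal F_S-\mathcal F_{S'}|^2 . \tag{S18}
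$$

In this sum, each ring bond has total weight $\langle h_x^\dagger h_{x+1}+{\rm h.c.}\rangle\le2n$, and each spoke has total weight $s\langle\hat V\rangle/d$.

Equation (S14) gives $\delta q\le s\langle\hat V\rangle$. Together with $\langle\hat V\rangle\le2\sqrt{qdN_0}$, this implies $s\langle\hat V\rangle\le4g(N_0)$. For $f\le1$ we have $N_*\ge Nf$, and hence $s\langle\hat V\rangle\le Cg(N_*)\le C\,\mathcal C(N_*)$.

Put $\Lambda=dN/N_*^2$, which lies in $[1/n,d]$. Let $\varphi_x=2\pi\sin^2(\pi x/2\Lambda)$ for $0\le x\le\Lambda$, and $\varphi_x=2\pi$ beyond. Define

$$
\mathcal F=\exp\Big(i\sum_{x=1}^d\varphi_x\hat n_x\Big),\qquad \mathcal F'=\sum_{x=1}^d(\varphi_x-\varphi_{x-1})\,\hat n_x .
$$

Only $O(\Lambda)$ bonds and spokes change these functions. A hop along a bond changes $\mathcal F$ by $O(1/\Lambda)$, and a hop along a spoke changes it by $O(1)$. For $\mathcal F'$, both bounds carry a further factor $1/\Lambda$. Equation (S18) therefore gives

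$$
{\rm Var}\,\mathcal F+\Lambda^2\,{\rm Var}\,\mathcal F'\le\frac{C}{E_1-E_0}\Big(\frac n\Lambda+\frac{\Lambda s\langle\hat V\rangle}d\Big)\le\frac{C\,(N_*/d)^2}{E_1-E_0}. \tag{S19}
$$

Translation by one site maps $\mathcal F$ to $\mathcal Fe^{-i\mathcal F'}$ and leaves $\Psi$ invariant. Thus

$$
|\langle\mathcal F\rangle|\,\big|1-e^{-i\langle\mathcal F'\rangle}\big|\le({\rm Var}\,\mathcal F')^{1/2}.
$$

For $N\ge2$, the number $\langle\mathcal F'\rangle/2\pi=(N-q)/d$ lies in $[n/2,2/3]$. The second factor on the left is then at least $cn\ge c/\Lambda$, so $|\langle\mathcal F\rangle|^2\le C\Lambda^2{\rm Var}\,\mathcal F'$. Since $|\langle\mathcal F\rangle|^2+{\rm Var}\,\mathcal F=1$, the left side of Eq. (S19) is at least $c$. This proves Eq. (9).
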